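# A short proof of Nill's characterization of weak Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nill proved that a finite-dimensional prebialgebra with antipode $S$ is a weak Hopf algebra if and only if $S$ is a bialgebra anti-morphism and the two legs of $\Delta(1)$ commute, and that $S$ is then invertible. We give a short proof from the definitions. The main point is a single computation showing that the antipode equations already imply two of the four unit and counit axioms. The proof gives more: anti-multiplicativity of $S$, anti-comultiplicativity of $S$, and commutation of the legs are each sufficient alone. An 8-dimensional example shows that they cannot all be omitted.

## 1. The theorem

### Definitions

A *prebialgebra* is a unital associative algebra $A$ over a field $K$, with a coassociative counital coalgebra structure such that $\Delta(ab)=\Delta(a)\Delta(b)$. This is the terminology of [BCJ]; Nill [N] says "weak bialgebra". As in [N], $A$ is finite-dimensional.

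We write $\Delta(a)=a_1\otimes a_2$, and $1_{1'}\otimes 1_{2'}$ for a second copy of $\Delta(1)$. The *legs* of $\Delta(1)$ are
$$A_L=\{\varphi(1_1)1_2:\varphi\in A^*\},\qquad A_R=\{1_1\varphi(1_2):\varphi\in A^*\}.$$
They have the same dimension, namely the rank of the tensor $\Delta(1)$. Define $t,\bar t:A\to A_L$ and $s,\bar s:A\to A_R$ by
$$t(a)=\varepsilon(1_1a)1_2,\quad \bar t(a)=\varepsilon(a1_1)1_2,\quad s(a)=1_1\varepsilon(a1_2),\quad \bar s(a)=1_1\varepsilon(1_2a).$$

The left and right monoidality and comonoidality axioms are
$$
\begin{aligned}
&\text{(lm)}\quad \varepsilon(abc)=\varepsilon(ab_1)\varepsilon(b_2c),
&&\qquad\text{(lc)}\quad 1_1\otimes1_2\otimes1_3=1_1\otimes 1_21_{1'}\otimes 1_{2'},\\
&\text{(rm)}\quad \varepsilon(abc)=\varepsilon(ab_2)\varepsilon(b_1c),
&&\qquad\text{(rc)}\quad 1_1\otimes1_2\otimes1_3=1_1\otimes 1_{1'}1_2\otimes 1_{2'}.
\end{aligned}
$$
We call $A$ *monoidal* if (lm) and (rm) hold, *comonoidal* if (lc) and (rc) hold, and *bimonoidal* if all four hold.

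A *pre-antipode* is a linear map $S:A\to A$ with
$$a_1S(a_2)=t(a),\qquad S(a_1)a_2=s(a).$$
It is an *antipode* if also $S(a_1)a_2S(a_3)=S(a)$. The pair $(A,S)$ is a *weak Hopf algebra* if $A$ is bimonoidal and $S$ is an antipode.

### Known results

The main theorem of [N], as announced in its introduction and abstract, is the following.

> **Nill's theorem.** A prebialgebra with antipode $S$ is a weak Hopf algebra if and only if $[A_L,A_R]=0$ and $S$ is a bialgebra anti-morphism. If $A$ is monoidal and has an antipode $S$, then $A^*$ is monoidal if and only if $S$ is a bialgebra anti-morphism, and $S$ is then invertible.

Its detailed form consists of three statements about a pre-antipode $S$.

* **(N1)** [N, Theorem 8.6]. If $S$ is a bialgebra anti-morphism, the following are equivalent: $(A,S)$ is a weak Hopf algebra; $A$ is bimonoidal; (rm) and (rc) hold; $[A_L,A_R]=0$; $[(A^*)_L,(A^*)_R]=0$.
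* **(N2)** [N, Proposition 8.3]. The following are equivalent: $(A,S)$ is a weak Hopf algebra; $A$ is comonoidal and $S$ is anti-multiplicative; $A$ is monoidal and $S$ is anti-comultiplicative.
* **(N3)** [N, Corollary 8.5]. In a weak Hopf algebra, $S$ is a bialgebra anti-automorphism and $S^{-1}$ is an antipode of $A^{\mathrm{op}}$.

Nill's proof uses a table of reformulations of the counit axioms (§2), the theory of four fixed-point subalgebras of $A$ and their counterparts in $A^*$ (§3), and a system of conditional implications (Theorem 7.6). For invertibility it uses rigidity structures (§6 and Appendix B).

Böhm, Nill and Szlachányi [BNS, Theorem 2.10] give a more direct proof that the antipode of a weak Hopf algebra is a bialgebra anti-automorphism. They assume all four axioms, so they do not treat the converse. Böhm, Caenepeel and Janssen [BCJ] rework the consequences of the individual axioms. Van Daele and Wang [VW, §4] observe, through their theory of weak multiplier Hopf algebras, that if both (lc) and (rc) are assumed, an antipode yields one counit axiom, and a bijective antipode yields both. The simplest previous proof of the whole theorem that I know is Nill's, with [BNS] substituted for his invertibility argument.

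### What is new

**Theorem.** *Let $A$ be a finite-dimensional prebialgebra with a pre-antipode $S$.*

* **(A)** *The axioms* (rm) *and* (rc) *hold.*
* **(B)** *The conditions* (lm), (lc), $[A_L,A_R]=0$ *and* $[(A^*)_L,(A^*)_R]=0$ *are equivalent. Thus each is equivalent to bimonoidality.*
* **(C)** *$(A,S)$ is a weak Hopf algebra $\iff$ $S$ is anti-multiplicative $\iff$ $S$ is anti-comultiplicative.*
* **(D)** *In that case $S(1)=1$, $\varepsilon S=\varepsilon$, $S$ is bijective, and $S^{-1}$ is an antipode of $A^{\mathrm{op}}$.*

This contains all the statements above. Under the hypothesis of (N1), all five conditions are true, by (C) and (B). Statement (N2) follows from (C), and its monoidality and comonoidality hypotheses are superfluous. Statement (N3) follows from (C) and (D). Finally, by (B), a monoidal prebialgebra with antipode is always a weak Hopf algebra, so both sides of the second equivalence in Nill's theorem always hold.

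The simplification comes from (A), which assumes none of the four axioms and which I have not found in the literature. Once it is known, there is no need to track which identity depends on which axiom. The fixed-point subalgebras are replaced by the decomposition $A=A_R\oplus\ker t$. The remaining computations are adapted from [N] and [BNS]; they are proved in full and credited at the end of §2. The only outside result used is Fitting's decomposition from linear algebra.

## 2. Proof

We use two symmetries of the definitions.

* *Mirror.* Passing to $A^{\mathrm{op,cop}}$ preserves each of the four axioms and keeps $S$ a (pre-)antipode. It interchanges $t\leftrightarrow s$, $\bar t\leftrightarrow\bar s$ and $A_L\leftrightarrow A_R$.
* *Duality.* With the transposed structure maps, $A^*$ is a prebialgebra. Its maps $t,s$ are the transposes of those of $A$, and $S^*$ is a (pre-)antipode exactly when $S$ is. Duality interchanges (lm) with (lc), (rm) with (rc), and anti-multiplicativity with anti-comultiplicativity.

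Since $\Delta(1)\Delta(a)=\Delta(a)=\Delta(a)\Delta(1)$, the definitions of $t$ and $s$ give
$$t(a_1b)a_2=\varepsilon(a_1b)a_2,\qquad b_1s(ab_2)=b_1\varepsilon(ab_2).\tag{1}$$
In particular, $t(a_1)a_2=a=a_1s(a_2)$. Also $t(1)=s(1)=1$.

### Proof of (A)

By (1) and the first pre-antipode equation,
$$\varepsilon(b_1c)\,b_2=b_1c_1S(b_2c_2)\,b_3 .$$
Multiply on the left by $a$, expand $x=ab_1c_1$ as $\varepsilon(x_1)x_2$, and then use the same identity backwards:
$$
\begin{aligned}
\varepsilon(b_1c)\,ab_2
&=ab_1c_1\,S(b_2c_2)\,b_3\\
&=\varepsilon(a_1b_1c_1)\,a_2\,b_2c_2S(b_3c_3)b_4\\
&=\varepsilon(a_1b_1c_1)\,\varepsilon(b_2c_2)\,a_2b_3\\
&=\varepsilon(a_1b_1c)\,a_2b_2 .
\end{aligned}
$$
The last step is the counit law in the form $b_1c_1\varepsilon(b_2c_2)=bc$. Applying $\varepsilon$ to both ends gives $\varepsilon(b_1c)\varepsilon(ab_2)=\varepsilon(abc)$, which is (rm). By duality, (rc) holds. ∎

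Putting $b=1$ in this computation gives the first of the following identities, and the second is its mirror:
$$a\,t(b)=\varepsilon(a_1b)\,a_2,\qquad s(a)\,b=b_1\,\varepsilon(ab_2).\tag{2}$$
The same identities for $A^*$, evaluated at $a\in A$, read
$$a_1\otimes t(a_2)=1_1a\otimes 1_2,\qquad s(a_1)\otimes a_2=1_1\otimes a1_2 .\tag{3}$$
Taking $a=1$ in (3) shows that $t(A)=A_L$ and $s(A)=A_R$.

### Proof of (B)

Since (rc) holds, (lc) says that $1_1\otimes[1_2,1_{1'}]\otimes1_{2'}=0$, that is, $[A_L,A_R]=0$. Dually, (lm) is equivalent to $[(A^*)_L,(A^*)_R]=0$. It remains to prove that (lc) implies (lm); the converse is the dual statement.

Assume (lc), and let $y\in A_R$. Applying a functional to the last factor of (lc) gives $\Delta(y)=1_1\otimes1_2y$. Hence $\Delta(by)=b_1\otimes b_2y$, and so
$$by=b_1\,\varepsilon(b_2y).\tag{4}$$
Thus (lm) holds whenever $c\in A_R$.

Applying $\varepsilon$ to (2) gives $\varepsilon(xc)=\varepsilon(x\,t(c))$ for all $x,c$. Thus both sides of (lm) vanish whenever $c\in\ker t$.

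If $y\in A_R\cap\ker t$, then (4) gives $y=1_1\varepsilon(1_2y)=1_1\varepsilon(1_2t(y))=0$. Moreover $\operatorname{codim}\ker t\le\dim A_L=\dim A_R$. Therefore $A=A_R\oplus\ker t$, and (lm) holds for all $c$. ∎

### Proof of (C)

Being a weak Hopf algebra is a self-dual property, so it suffices to prove the first equivalence. By (B), we must show that $S$ is anti-multiplicative if and only if $S$ is an antipode and $t(A)$ commutes with $s(A)$.

Suppose that $S$ is anti-multiplicative. It is an antipode because, by (3),
$$S(a_1)\,t(a_2)=S(1_1a)1_2=S(a)\,s(1)=S(a).$$
Furthermore,
$$
\begin{aligned}
s(a)\,t(b)=s(a)\,b_1S(b_2)
&=b_1\,s(ab_2)\,S(b_3) &&\text{by (2) and (1)}\\
&=b_1S(a_1b_2)\,a_2\,t(b_3) &&\text{by the pre-antipode equations}\\
&=b_1S(a_1b_2)\,\varepsilon(a_2b_3)\,a_3 &&\text{by (2)}\\
&=b_1S(a_1b_2)\,a_2 &&\text{by the counit law.}
\end{aligned}
$$
By anti-multiplicativity, the last expression is $b_1S(b_2)S(a_1)a_2=t(b)s(a)$.

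Conversely, suppose that $S$ is an antipode and $t(A)$ commutes with $s(A)$. By (rm) and then (2),
$$t(ab)=\varepsilon(a_1b)\,t(a_2)=\varepsilon(a_1b)\,a_2S(a_3)=a_1\,t(b)\,S(a_2).$$
The mirror identity is $s(ab)=S(b_1)s(a)b_2$. Using these in turn,
$$
\begin{aligned}
S(ab)=S(a_1b_1)\,t(a_2b_2)
&=S(a_1b_1)\,a_2b_2\,S(b_3)S(a_3)\\
&=s(a_1b_1)\,S(b_2)S(a_2)\\
&=S(b_1)\,s(a_1)\,t(b_2)\,S(a_2).
\end{aligned}
$$
Exchange the two middle factors. The antipode axiom then gives $S(b)S(a)$. ∎

### Proof of (D)

For $y\in A_R$, (rc) gives $\Delta(y)=1_1\otimes y1_2$. Hence $t(y)=1_1S(1_2)S(y)=S(y)$. In particular $S(1)=1$, and dually $\varepsilon S=\varepsilon$. Taking $b=1$ in (lm) gives $\varepsilon(ac)=\varepsilon(a\,\bar s(c))$, so $t=t\circ\bar s$. Together with the mirror statement, this proves
$$t=S\circ\bar s,\qquad s=S\circ\bar t.\tag{5}$$

Now $S$ can be cancelled: *if $f,g$ are multiplicative linear maps from $A$ to an algebra and $fS=gS$, then $f=g$.* Indeed, (5) gives $ft=gt$ and $fs=gs$, so
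$$
f(a)=f(a_1)\,g(s(a_2))=f(a_1)\,g(S(a_2))\,g(a_3)=f(t(a_1))\,g(a_2)=g(a).
$$

Choose $n\ge1$ with $A=\ker S^n\oplus S^n(A)$. The first summand is an ideal and the second is a subalgebra, so the projection $P$ onto the second is multiplicative. For each $k\geq 0$, both $PS^k$ and $S^k$ are multiplicative, as maps into $A$ if $k$ is even and into $A^{\mathrm{op}}$ if $k$ is odd. We may therefore cancel $S$ from $PS^n=S^n$ a total of $n$ times. This gives $P=\mathrm{id}$, so $S$ is bijective.

Finally, apply $S^{-1}$ to the two pre-antipode equations and to $a_1S(a_2)a_3=a$. By (5), we obtain
$$a_2S^{-1}(a_1)=\bar s(a),\qquad S^{-1}(a_2)a_1=\bar t(a),\qquad S^{-1}(a_3)\,a_2\,S^{-1}(a_1)=S^{-1}(a).$$
These are the antipode axioms for $A^{\mathrm{op}}$. ∎

### Credits

Given (A), the statement of (B) is contained in [N, Corollaries 3.7 and 3.9]. Nill also compares dimensions there, by means of isomorphisms between his fixed-point subalgebras. The computations in (C) are versions of those in [N, Lemma 7.4 and Theorem 7.6] and [BNS, Theorem 2.10].

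The multiplicative projection in (D) goes back to [N, Appendix B] and [BNS, Theorem 2.10]. Recasting the argument of [BNS] as cancellation of $S$ avoids their induction over weak Hopf subalgebras. For ordinary Hopf algebras, the cancellation property appears in [C, §2].

## 3. Two complements

Neither is needed for the proof above.

### An antipode alone is not enough

In view of (A), one may ask whether every prebialgebra with an antipode is a weak Hopf algebra. The answer is no, over every field.

Let $A=M_2(K)\oplus M_2(K)$, with matrix units $e^p_{qr}$, where $p$ labels the block. All indices lie in $\mathbb Z/2$. Define
$$\Delta(e^p_{qr})=\sum_{i,j}e^p_{ij}\otimes e^i_{q,\,i+j+r},\qquad \varepsilon(e^p_{qr})=\delta_{pq}\delta_{pr},\qquad S(e^p_{qr})=e^r_{p,\,p+q+r}.$$

In the basis $f^h_{pq}=e^p_{q,p+h}$ we have
$$\Delta(f^h_{pq})=\sum_{i,l}f^l_{pi}\otimes f^{h+l}_{iq},\qquad \varepsilon(f^h_{pq})=\delta_{pq}\delta_{h0}.$$
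So $A$ is a coalgebra, namely the tensor product of a matrix coalgebra and the dual of $K[\mathbb Z/2]$.

In the product $\Delta(e^p_{qr})\Delta(e^{p'}_{q'r'})$, the term indexed by $i,j,i',j'$ is nonzero exactly when $p=p'$, $i=j=i'$ and $r=q'$. These terms sum to $\delta_{pp'}\delta_{rq'}\Delta(e^p_{qr'})$. Thus $A$ is a prebialgebra.

For $a=e^p_{qr}$, the formula $\Delta(1)=\sum_{k,d,i,j}e^k_{ij}\otimes e^i_{d,\,i+j+d}$ gives
$$t(a)=\delta_{pr}\sum_d e^p_{d,\,d+p+q},\qquad s(a)=\delta_{pq}\sum_k e^k_{pr}.$$
In each of the following sums only terms with $i=j$ survive:
$$
\begin{aligned}
a_1S(a_2)&=\sum_{i,j}e^p_{ij}\,e^{i+j+r}_{i,\,j+q+r}=t(a),\\
S(a_1)a_2&=\sum_{i,j}e^j_{p,\,p+i+j}\,e^i_{q,\,i+j+r}=s(a),\\
s(a_1)S(a_2)&=\sum_{i,j,k}\delta_{pi}\,e^k_{pj}\,e^{i+j+r}_{i,\,j+q+r}=S(a).
\end{aligned}
$$
So $S$ is an antipode. However, $t(e^0_{10})=e^0_{01}+e^0_{10}$ does not commute with $s(e^0_{00})=e^0_{00}+e^1_{00}$. Hence all the conditions in (B) and (C) fail.

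### Infinite dimension

The proof of (rm) and (2), and the proof that (lc) implies (lm), use neither duality nor $\dim A<\infty$. They need only that the tensor $\Delta(1)$ has finite rank, which is always true. Consequently, in the usual definition of a weak Hopf algebra of any dimension over a field, both counit axioms (lm) and (rm) follow from the other axioms. This possibility is suggested in [VW, §4]. The argument here does not require the antipode to be bijective.

## References

[BCJ] G. Böhm, S. Caenepeel and K. Janssen, *Weak bialgebras and monoidal categories*, Comm. Algebra 39 (2011), 4584–4607; arXiv:1103.2261.

[BNS] G. Böhm, F. Nill and K. Szlachányi, *Weak Hopf algebras I. Integral theory and C\*-structure*, J. Algebra 221 (1999), 385–438; arXiv:math/9805116.

[C] A. Chirvasitu, *On epimorphisms and monomorphisms of Hopf algebras*, arXiv:0907.2881.

[N] F. Nill, *Axioms for weak bialgebras*, arXiv:math/9805104.

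[VW] A. Van Daele and S. Wang, *Weak multiplier Hopf algebras I. The main theory*, arXiv:1210.4395.
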